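\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref,a4wide}

\newtheorem{Pro}{Proposition}[subsection]
\newtheorem{Le}[Pro]{Lemma}
\newtheorem{Th}[Pro]{Theorem}
\newtheorem{Co}[Pro]{Corollary}
\theoremstyle{definition}
\newtheorem{De}[Pro]{Definition}
\newtheorem{Exm}[Pro]{Example}

\def\Qc{\mathfrak{Qc}}
\def\O{\mathcal O}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\K{\mathcal K}
\def\L{\mathcal L}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\e{\varepsilon}
\def\id{\mathsf{id}}
\DeclareMathOperator\Hom{\mathsf{Hom}}
\DeclareMathOperator\Spec{\mathsf{Spec}}
\DeclareMathOperator\Aut{\mathsf{Aut}}
\DeclareMathOperator\Pic{\mathsf{Pic}}
\DeclareMathOperator\colim{\mathsf{colim}}

\begin{document}

\title{Quasi-separatedness and the reconstruction of monoid schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a quasi-separated monoid scheme $X$ is determined, among all monoid schemes, by its topos $\Qc(X)$ of quasi-coherent sheaves. Every equivalence $\Qc(X)\simeq\Qc(Y)$ comes from an isomorphism and a line bundle. When $X$ is also quasi-compact, we give a necessary and sufficient condition for all points of $\Qc(X)$ to be stalks. It holds for every $s$-noetherian monoid scheme.

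Quasi-separatedness cannot be omitted from the reconstruction theorem. We construct two non-isomorphic monoid schemes, each a union of two affine open subsets, with equivalent topoi. Extending scalars shows that the Gabriel--Rosenberg theorem likewise fails for classical schemes which are not quasi-separated.
\end{abstract}

\maketitle

\section{Introduction}

Monoid schemes are glued from spectra of commutative monoids \cite{deitmar}, \cite{chww}, and their quasi-coherent sheaves are glued from sets with a monoid action \cite{cls}. This paper asks how much of a monoid scheme $X$ is remembered by the category $\Qc(X)$ of such sheaves.

For classical schemes, the question goes back to Gabriel \cite{gabriel}, who recovered a noetherian scheme from its quasi-coherent modules. Rosenberg \cite{rosenberg} stated the same result for arbitrary schemes. Brandenburg \cite{br} points out that this proof seems incomplete, and presents a proof, due to Gabber, for quasi-separated schemes.

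The first result for monoid schemes is due to Pirashvili \cite{points}. He considered quasi-projective monoid schemes, which by his definition satisfy a finite generation condition. He proved that all points of the topos $\Qc(X)$ are then stalks, and deduced that two such monoid schemes with equivalent topoi are isomorphic. In \cite{rec} he extended the reconstruction to noetherian monoid schemes, by matching open subsets with localising subcategories. The statement on points is still restricted to the quasi-projective case there. Without finiteness conditions, $\Qc(X)$ can have \emph{hidden} points, that is, points which are not stalks \cite{cc}, \cite[Section 8]{points}. Two further results are close to our subject. Brandenburg and Chirvasitu \cite[Theorem 4.2.5]{bc} treat quasi-compact quasi-separated generalised schemes, but take the tensor product as part of the data. Hemelaer \cite{hem} shows, for a monoid embeddable in a group, that the subtopoi of monoid type come from prime ideals.

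Our main result, Theorem \ref{main}, needs neither a chain condition nor quasi-compactness. Let $X$ be quasi-separated and let $Y$ be any monoid scheme. Then every equivalence $\Qc(X)\to\Qc(Y)$ is isomorphic to $f_*(-)\otimes\L$, for a unique isomorphism $f:X\to Y$ and a line bundle $\L$. The proof does not try to exclude hidden points. It describes the stalks in categorical terms, using the cartesian product of the topos, and this description is valid for all monoid schemes. It follows that $\Qc(X)$ always determines the topological space of $X$ (Proposition \ref{general}). It also determines $X$ itself when $X$ is cancellative, whether or not it is quasi-separated (Theorem \ref{separative}).

We then decide when hidden points exist. Let $X$ be quasi-compact and quasi-separated. Theorem \ref{points} says that all points of $\Qc(X)$ are stalks if and only if the monoids of an affine cover have the following property: in every infinite sequence of elements, some term divides a product of later terms, each used at most once. This covers all $s$-noetherian monoid schemes, with no projectivity assumption.

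Finally, we show that reconstruction is false in general. Theorem \ref{counter} gives non-isomorphic quasi-compact monoid schemes $X$ and $Y$ with $\Qc(X)\simeq\Qc(Y)$. By Theorem \ref{classical}, the associated schemes over $\mathbb Q$, over $\mathbb R$, or over any field of characteristic two are still non-isomorphic, and they have equivalent categories of quasi-coherent modules. So the Gabriel--Rosenberg theorem does not extend to arbitrary schemes. We are not aware of an earlier counterexample.

Section \ref{prel} collects the facts on monoid schemes that we need. In Section \ref{stalks} we recognise the stalks, and in Section \ref{equiv} we prove the reconstruction theorems. Section \ref{hidden} deals with hidden points. The counterexamples occupy Section \ref{nonqs}, which depends only on Section \ref{prel}.

\section{Monoid schemes and their topoi}\label{prel}

We use the conventions of \cite{points}. Monoids are commutative and need not have a zero. Prime ideals are proper, and the empty ideal is prime.

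\subsection{Affine open subsets}

The non-units of a monoid $M$ form the unique closed point of $\Spec(M)$, and the only neighbourhood of this point is the whole space. Hence every open cover of an affine monoid scheme contains the whole space, and the affine open subsets of $\Spec(M)$ are exactly the sets $D(f)$. It also follows that a sheaf $\F$ on a monoid scheme $X$ is the same as a presheaf on the poset of affine open subsets. If $U$ is affine with closed point $c$, then $\F(U)=\F_c$.

Write $y\leq x$ if $x$ lies in the closure of $y$. On $\Spec(M)$, this is inclusion of prime ideals.

\begin{Le}\label{order}
An order isomorphism between the underlying posets of two monoid schemes is a homeomorphism.
\end{Le}

\begin{proof}
The affine open subsets are those sets $X_{\leq c}$ which are open. We claim that $X_{\leq c}$ is open if and only if every downward directed set with infimum $c$ contains $c$.

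Suppose that $X_{\leq c}$ is open, and let $D$ be such a set. After passing to the elements below one member of $D$, we may assume that $D$ lies in an open subset $\Spec(M)$. The intersection of the primes in $D$ is prime, so it equals $c$. Write $X_{\leq c}=D(f)$. As $f\notin c$, some $x\in D$ does not contain $f$. Then $x\leq c$, so $x=c$.

Conversely, choose an open subset $\Spec(M)$ containing $c$. The closed points of the sets $D(f)$, $f\notin c$, form a downward directed set with infimum $c$. If $c$ is one of them, then $X_{\leq c}$ is open.
\end{proof}

\subsection{Quasi-coherent sheaves}

A sheaf $\F$ of $\O_X$-sets is quasi-coherent if and only if $\F(U)_f\to\F(D(f))$ is bijective for all affine open $U$ and all $f\in\O_X(U)$, see \cite{cls}. Localisation preserves colimits and finite limits. So these exist in $\Qc(X)$ and are computed in sets over each affine open subset. The same holds for images and unions of subobjects.

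The next fact is proved in \cite{points} for $s$-noetherian $X$. For general $X$ one can use Gabber's cardinality argument for modules \cite[Tag 077K]{stacks}.

\begin{Pro}
For every monoid scheme $X$, the category $\Qc(X)$ is a Grothendieck topos.
\end{Pro}

\begin{proof}
The exactness conditions in Giraud's theorem \cite{mm} are inherited from sets. It remains to find generators. Let $\lambda$ be an infinite cardinal bounding the number of affine open subsets $U$ and the sizes of the monoids $\O_X(U)$. Take $\F\in\Qc(X)$. For every $U$, $f\in\O_X(U)$ and $b\in\F(D(f))$, choose a section over $U$ extending some $f^nb$. Close up a given section over an affine open subset under these choices, the restrictions and the action of $\O_X$. The result is a quasi-coherent subsheaf with at most $\lambda$ sections over each $U$. Up to isomorphism such sheaves form a set, and they generate.
\end{proof}

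We identify a point of a topos with its inverse image functor. Every $x\in X$ gives the point $P_x:\F\mapsto\F_x$ of $\Qc(X)$. For $y\leq x$, let $\rho:P_x\to P_y$ be the localisation map.

We call $X$ \emph{quasi-separated} if the intersection of any two affine open subsets is quasi-compact. Affine monoid schemes are quasi-separated.

\begin{Le}\label{push}
Let $j:U\to X$ be the inclusion of a quasi-compact open subset of a quasi-separated monoid scheme. Then $j_*$ preserves quasi-coherence.
\end{Le}

\begin{proof}
Let $V$ be affine and write $U\cap V=D(f_1)\cup\dots\cup D(f_n)$ with $f_i\in\O_X(V)$. Then $\F(U\cap V)$ is a finite limit of the sets $\F(D(f_i))$ and $\F(D(f_if_l))$. Localising this limit at $f\in\O_X(V)$ gives $\F(U\cap D(f))$.
\end{proof}

\section{Recognising the stalks}\label{stalks}

Throughout this section, $X$ is an arbitrary monoid scheme. We attach an object of $\Qc(X)$ to each $x\in X$, characterise these objects categorically, and recover $P_x$ from them. The idea of representing points by objects is that of Rosenberg's spectrum. The splitting step in Lemma \ref{elem} also has a counterpart in \cite[Section 2]{br}.

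\subsection{Residue sheaves}

A \emph{pointed} object of $\Qc(X)$ is an object with a morphism from the terminal object $*$. Coproducts of pointed objects are denoted by $\vee$.

Put $G_x=\O_{X,x}^\times$. For a $G_x$-set $S$, make $S_+=S\sqcup\{*\}$ into an $\O_{X,x}$-set by letting the non-units send everything to the fixed point $*$. Let $x_*S$ be the sheaf with value $S_+$ on the open sets containing $x$, and $*$ on the others. It is pointed. It is also quasi-coherent, since $(S_+)_f$ is $S_+$ or $*$ according as $f$ is invertible at $x$ or not. We have the usual adjunction
\begin{equation}\label{sky}
\Hom(\F,x_*S)=\Hom_{\O_{X,x}}(\F_x,S_+).
\end{equation}
The \emph{residue sheaf} at $x$ is $\kappa(x)=x_*G_x$. It receives a morphism $\pi_x:\O_X\to\kappa(x)$ with $\pi_x(1)=1$. Note that
\begin{equation}\label{support}
\kappa(y)_x\neq *\quad\Longleftrightarrow\quad y\leq x.
\end{equation}

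\begin{De}
A pointed object $\K\neq *$ is \emph{elementary} if the following hold:
\begin{itemize}
\item[(E1)] $\K$ is not the union of two pointed subobjects, both different from $*$, with intersection $*$.
\item[(E2)] The group $\Aut(\K)$ of pointed automorphisms is abelian.
\item[(E3)] $\K\times\K$ is the union of $*\times\K$, $\K\times *$ and the graphs of the elements of $\Aut(\K)$.
\end{itemize}
\end{De}

\begin{Le}\label{elem}
Up to isomorphism, the elementary objects are the sheaves $x_*S$, where $x\in X$ and $S$ is a non-empty transitive $G_x$-set.
\end{Le}

\begin{proof}
Let $S$ be non-empty and transitive. Every pointed subobject of $x_*S$ other than $*$ has stalk $S_+$ at $x$, which gives (E1). By \eqref{sky}, $\Aut(x_*S)$ is a quotient of $G_x$ acting transitively on $S$. This gives (E2) and (E3).

Now let $\K$ be elementary, and let $U=\Spec(M)$ be any affine open subset with $\K(U)\neq *$. By (E3), $\Aut(\K)$ is transitive on $\K(U)\setminus *$. Fix $a$ in this set and take $m\in M$. If $ma=*$, then $m$ sends all of $\K(U)$ to $*$, because it commutes with $\Aut(\K)$. Otherwise $ma=\phi(a)$ for an automorphism $\phi$. By (E2), $m\psi(a)=\psi\phi(a)=\phi\psi(a)$ for every automorphism $\psi$, so $m$ acts as the bijection $\phi$. The elements of the first kind therefore form a prime ideal $x_U$, and $\K|_U$ has the form $(x_U)_*S$.

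Fix one such $U$ and put $x=x_U$. If $V$ is any affine neighbourhood of $x$, then $\K(V)\neq *$ and $x_V\leq x$. So $x_V$ is a point of $U$ with non-trivial stalk, which forces $x_V=x$. In particular, $\K$ is trivial on the affine open subsets of $V$ not containing $x$. Hence we can define quasi-coherent subsheaves $\K'$ and $\K''$ by setting, for affine $V$,
$$(\K'(V),\K''(V))=\begin{cases}(\K(V),*),& x\in V,\\ (*,\K(V)),& x\notin V.\end{cases}$$
By (E1), $\K''=*$. Thus $\K\simeq x_*S$, and (E1) shows that $S$ has a single orbit.
\end{proof}

\begin{Co}\label{residue}
A pointed object $\K$ is isomorphic to a residue sheaf if and only if it is elementary and every pointed epimorphism from an elementary object to $\K$ is an isomorphism.
\end{Co}

\begin{proof}
Every elementary object $x_*S$ is a quotient of $\kappa(x)$, so the condition is sufficient. Conversely, let $z_*S\to\kappa(x)$ be a pointed epimorphism with $S$ transitive. Taking stalks at $x$ gives $z\leq x$ and a surjection $S_+\to(G_x)_+$ of $\O_{X,x}$-sets. If $z\neq x$, some non-unit of $\O_{X,x}$ acts bijectively on the source while sending the target to $*$. This is impossible. So $z=x$, and we have an equivariant map $S\to G_x$, which must be bijective.
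\end{proof}

\subsection{From residue sheaves to stalks}

For a set $E$, regard $\bigvee_E\kappa(x)=x_*(G_x\times E)$ as an object over $\kappa(x)$ by the codiagonal. Regard $\kappa(x)\times\F$ as an object over $\kappa(x)$ by the projection.

\begin{Le}\label{formula}
There is a bijection, natural in $\F\in\Qc(X)$ and in the set $E$,
$$\Hom_{/\kappa(x)}\Big(\kappa(x)\times\F,\ \bigvee_E\kappa(x)\Big)\simeq\Hom_{\mathsf{Sets}}(\F_x,E).$$
\end{Le}

\begin{proof}
By \eqref{sky}, the left side consists of the $\O_{X,x}$-maps $(G_x)_+\times\F_x\to(G_x\times E)_+$ of the form
$$(*,a)\mapsto *,\qquad (g,a)\mapsto(g,h(g,a)).$$
Any map of this form commutes with the non-units. It commutes with the units exactly when $h(g,a)=h(1,g^{-1}a)$. So it corresponds to the arbitrary map $h(1,-):\F_x\to E$.
\end{proof}

\begin{Le}\label{rigid}
Let $y\leq x$, and let $\alpha:P_x\to P_y$ be a natural transformation whose component at $\kappa(y)$ is injective. Then $\alpha=u\rho$ for a unique $u\in G_y$. In particular, $\Aut(P_x)=G_x$.
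\end{Le}

\begin{proof}
The only candidate is $u=\alpha_{\O_X}(1)$. By naturality, $\alpha_{\kappa(y)}$ fixes $*$. Hence $\pi_y(u)=\alpha_{\kappa(y)}(1)\neq *$, and $u$ is a unit. Replacing $\alpha$ by $u^{-1}\alpha$, we may assume that $u=1$.

Given $\F$, put $E=\F_y$, and let $e:\kappa(y)\times\F\to\bigvee_E\kappa(y)$ correspond to the identity of $E$ under Lemma \ref{formula}. Let $\iota_b$ be the inclusion of the summand indexed by $b\in E$. For $a\in\F_x$ we have $e(1,a)=\iota_{\rho(a)}(1)$ in the stalk at $x$. Now $\alpha$ commutes with $e$, with $\iota_{\rho(a)}$ and with the two projections of the product. Applying it gives $e(1,\alpha(a))=\iota_{\rho(a)}(1)$ in the stalk at $y$. This says that $\alpha(a)=\rho(a)$.
\end{proof}

\section{Equivalences between topoi of quasi-coherent sheaves}\label{equiv}

We first show that an equivalence, after a twist by a line bundle, does not change the underlying sheaves of sets. A hypothesis on $X$ is only needed afterwards, to compare the two multiplications.

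\subsection{Arbitrary monoid schemes}

\begin{Pro}\label{general}
Let $X$ and $Y$ be monoid schemes and $\Phi:\Qc(X)\to\Qc(Y)$ an equivalence. There are a homeomorphism $h:X\to Y$, a line bundle $\L$ on $Y$, and isomorphisms of sheaves of sets
$$\Theta:h_*\F\longrightarrow\Psi(\F):=\Phi(\F)\otimes\L^{-1},$$
natural in $\F$. The global section $\Theta(1)$ defines an isomorphism $\O_Y\to\Psi(\O_X)$. In particular, $\Phi(\O_X)\simeq\L$.
\end{Pro}

\begin{proof}
By Corollary \ref{residue} and \eqref{support}, there is a bijection $h:X\to Y$ with $\Phi(\kappa(x))\simeq\kappa(h(x))$ as pointed objects. Lemma \ref{formula} and the Yoneda lemma give $P_x\simeq P_{h(x)}\circ\Phi$. By \eqref{support}, $h$ is an order isomorphism. So it is a homeomorphism by Lemma \ref{order}. We use it to identify the two spaces, and we write $Q_x(\F)=\Phi(\F)_x$.

Let $I_x$ be the set of natural isomorphisms $P_x\to Q_x$. By Lemma \ref{rigid} for $Y$, it is a torsor under $\O_{Y,x}^\times$. We claim that for $y\leq x$ and $\theta\in I_x$ there is a unique $\theta_y\in I_y$ with
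$$\theta_y\circ\rho^X=\rho^Y\circ\theta.$$
Choose any $\theta'\in I_y$. The transformation $\theta'\rho^X\theta^{-1}:Q_x\to Q_y$ is bijective at $\kappa(y)$. By Lemma \ref{rigid} for $Y$, it equals $u\rho^Y$ for a unique unit $u$. Then $\theta_y=u^{-1}\theta'$ is the unique solution.

By uniqueness, the maps $I_x\to I_y$ are equivariant and compatible with composition. Assigning to each affine open subset $U$, with closed point $c$, the set $I_c$ therefore defines an $\O_Y^\times$-torsor. Let $\L$ be the associated line bundle. Each $\theta\in I_c$ gives a generator $\ell_\theta$ of $\L(U)$, and $\ell_{u\theta}=u\ell_\theta$. The bijection
$$\F(U)\to\Psi(\F)(U),\qquad a\mapsto\theta(a)\otimes\ell_\theta^{-1},$$
is independent of $\theta$, natural in $\F$ and compatible with restriction. This defines $\Theta$.

The functor $\Psi$ is an equivalence. Taking global sections, we get bijections
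$$\Hom(\Psi\O_X,\Psi\F)\simeq\Gamma(X,\F)\simeq\Gamma(Y,\Psi\F)\simeq\Hom(\O_Y,\Psi\F).$$
The composite is precomposition with $\Theta(1):\O_Y\to\Psi\O_X$. By the Yoneda lemma, this morphism is invertible.
\end{proof}

We keep this notation, and continue to identify the spaces by $h$. For $n\in\O_Y(U)$ and $a\in\F(U)$, put
$$n\star a=\Theta^{-1}(n\,\Theta(a)).$$
This is an action of $\O_Y$, natural in $\F\in\Qc(X)$. By the proposition, $\varphi(n)=n\star1$ defines an isomorphism of sheaves of sets $\varphi:\O_Y\to\O_X$ with $\varphi(1)=1$. Consider the identity
\begin{equation}\label{star}
n\star a=\varphi(n)a.
\end{equation}
If it holds for $\F=\O_X$, then $\varphi(nn')=n\star\varphi(n')=\varphi(n)\varphi(n')$. So $f=(h,\varphi)$ is an isomorphism of monoid schemes. If it holds for all $\F$, then $\Theta$ is an isomorphism $f_*\simeq\Psi$.

\subsection{The quasi-separated case}

The following argument is the one used for the centre of the category of quasi-coherent modules in \cite[Section 4]{br}.

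\begin{Le}\label{end}
Let $U$ be an affine open subset of a quasi-separated monoid scheme $X$. Every natural endomorphism $\alpha$ of the functor $\F\mapsto\F(U)$ from $\Qc(X)$ to sets is multiplication by $\alpha_{\O_X}(1)$.
\end{Le}

\begin{proof}
Let $j:U\to X$ be the inclusion and $a\in\F(U)$. By Lemma \ref{push}, the diagram
$$\O_X\longrightarrow j_*\O_U\xrightarrow{\ a\ }j_*(\F|_U)\longleftarrow\F$$
lies in $\Qc(X)$. The outer arrows are identities over $U$. Naturality now gives $\alpha(a)=\alpha_{\O_X}(1)a$.
\end{proof}

This is the last ingredient of our main theorem.

\begin{Th}\label{main}
Let $X$ be a quasi-separated monoid scheme, $Y$ any monoid scheme and $\Phi:\Qc(X)\to\Qc(Y)$ an equivalence. Then
$$\Phi\simeq f_*(-)\otimes\L$$
for a unique isomorphism $f:X\to Y$ and a line bundle $\L$ on $Y$, unique up to isomorphism. In particular, $\Qc(X)$ and $\Qc(Y)$ are equivalent if and only if $X$ and $Y$ are isomorphic.
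\end{Th}

\begin{proof}
Lemma \ref{end}, applied to $n\star(-)$, proves \eqref{star} for all $\F$. This gives $f$ and $\L$. Necessarily $\L\simeq\Phi(\O_X)$.

For the uniqueness of $f$, let $g$ be an automorphism of $X$ with $g_*\simeq\id$. As $g_*\kappa(x)\simeq\kappa(g(x))$, it fixes every point by \eqref{support}. Over an affine open subset $U$, the isomorphism $\id\simeq g_*$ is a natural permutation $\beta$ of $\F(U)$ with $\beta(ma)=g^\#(m)\beta(a)$. By Lemma \ref{rigid}, $\beta$ is multiplication by a unit. Hence $g^\#=\id$.
\end{proof}

\begin{Co}
If $X$ is quasi-separated, the group of isomorphism classes of autoequivalences of $\Qc(X)$ is $\Pic(X)\rtimes\Aut(X)$.
\end{Co}

\subsection{The separative case}

Call $X$ \emph{separative} if the maps $\pi_y:\O_X(U)\to(G_y)_+$, $y\in U$, are jointly injective for every affine open $U$. This is an analogue of reducedness. It holds if the monoids $\O_X(U)$ are cancellative, as one sees by taking for $y$ the empty prime ideal.

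\begin{Th}\label{separative}
Let $X$ be a separative monoid scheme and $Y$ any monoid scheme. If $\Qc(X)\simeq\Qc(Y)$, then $X\simeq Y$.
\end{Th}

\begin{proof}
We need \eqref{star} for $\O_X$. Both sides commute with the morphisms $\pi_y$, so it is enough to prove \eqref{star} on the stalk $\kappa(y)_y$. If $n$ is invertible at $y$, then $n\star(-)$ is an automorphism of $P_y$. By Lemma \ref{rigid}, it is multiplication by $n\star1=\varphi(n)$. Otherwise, $n\star(-)$ sends $\kappa(y)_y$ to $*$, because $\Psi(\kappa(y))$ is a residue sheaf of $Y$ at $y$. Then $\pi_y(\varphi(n))=n\star\pi_y(1)=*$. So $\varphi(n)$ is not invertible at $y$, and it too sends $\kappa(y)_y$ to $*$.
\end{proof}

\section{The hidden points of the topos $\Qc(X)$}\label{hidden}

In this section we find the exact condition under which all points are stalks. We treat the affine case first and then reduce the general statement to it.

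\subsection{The affine case}

By Diaconescu's theorem \cite[Chapter VII]{mm}, the points of the topos of $M$-sets are the functors $(-)\otimes_MA$, where $A$ is a \emph{filtered} $M$-set. This means:
\begin{itemize}
\item[(F1)] $A$ is not empty.
\item[(F2)] If $ma=m'a$, then $a=rb$ for some $b\in A$ and $r\in M$ with $mr=m'r$.
\item[(F3)] Any two elements of $A$ lie in $Mb$ for some $b\in A$.
\end{itemize}
The stalk at $\p$ corresponds to $A=M_\p$. We consider the following condition on $M$:
\begin{itemize}
\item[(D)] For every sequence $m_1,m_2,\ldots$ in $M$, there are $i<l$ such that $m_i$ divides $m_{i+1}\cdots m_l$.
\end{itemize}

Following \cite{points}, call $a\in A$ a \emph{source} if $a\in mA$ implies $mA=A$. The next lemma is contained in \cite[Section 5.2]{points}. We include the short proof.

\begin{Le}\label{source}
A filtered $M$-set $A$ is isomorphic to some $M_\p$ if and only if it has a source.
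\end{Le}

\begin{proof}
The element $1\in M_\p$ is a source. For the converse, we first check that $m$ acts injectively if $mA=A$. Let $ma=ma'$. By (F3) and (F2), we can write $a=nb$ and $a'=n'b$ with $mn=mn'$. Since $b\in mA$, we get $a=a'$. Thus $A$ is an $M_\p$-set for the prime ideal $\p=\{m\mid mA\neq A\}$.

Let $a$ be a source, and consider the map $M_\p\to A$ with $1\mapsto a$. Whenever $a=rb$, we have $r\notin\p$. So the map is surjective by (F3) and injective by (F2).
\end{proof}

\begin{Pro}\label{affine}
Every filtered $M$-set is isomorphic to some $M_\p$ if and only if $M$ satisfies {\rm(D)}.
\end{Pro}

\begin{proof}
Let $A$ be filtered and without a source. Starting from any $a_0\in A$, we construct $a_i\in A$ and $m_i\in M$ such that
\begin{equation}\label{chain}
a_{i-1}=m_ia_i,\qquad a_i\notin m_iA\qquad(i\geq1).
\end{equation}
As $a_{i-1}$ is not a source, $a_{i-1}=mb$ with $mA\neq A$. Take $c\notin mA$, and choose $a_i$ with $b,c\in Ma_i$. Then $a_i\notin mA$. If $b=na_i$, we can take $m_i=mn$. Now $a_i=m_{i+1}\cdots m_la_l$ for all $l>i$. So $m_i$ does not divide $m_{i+1}\cdots m_l$, and (D) fails.

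Conversely, let $(m_i)$ violate (D), and let $A$ be the colimit of
$$M\xrightarrow{m_1}M\xrightarrow{m_2}M\longrightarrow\cdots.$$
It is filtered. Let $a_i$ be the image of $1$ from the $i$-th term, $i\geq0$, so that $a_{i-1}=m_ia_i$. If $a_i\in m_iA$, this already holds at some stage $l>i$, and then $m_i$ divides $m_{i+1}\cdots m_l$. Hence \eqref{chain} holds. Every element of $A$ lies in some $Ma_{i-1}\subseteq m_iA\neq A$, so $A$ has no source.
\end{proof}

\subsection{The global case}

\begin{Le}\label{chart}
Let $X=U_1\cup\dots\cup U_n$ be a finite affine open cover of a quasi-separated monoid scheme. Every point $P$ of $\Qc(X)$ is isomorphic to $\F\mapsto P'(\F|_{U_i})$, for some $i$ and some point $P'$ of $\Qc(U_i)$.
\end{Le}

\begin{proof}
Suppose that for each $i$ there is a subobject $\G_i\subseteq\F_i$ which equals $\F_i$ over $U_i$, and an element $b_i\in P(\F_i)\setminus P(\G_i)$. The product $\F_1\times\dots\times\F_n$ is the union of the subobjects $\F_1\times\dots\times\G_i\times\dots\times\F_n$, as we can check over each $U_i$. The functor $P$ preserves finite products and unions. But $(b_1,\dots,b_n)$ lies in none of the resulting subsets, a contradiction.

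So for some $U=U_i$, the point $P$ inverts all monomorphisms which are invertible over $U$. Applying this to the image and to the diagonal of a morphism, we see that $P$ inverts every morphism which is invertible over $U$. Let $j:U\to X$ be the inclusion and put $P'=P\circ j_*$, using Lemma \ref{push}. Then $P(\F)\simeq P'(\F|_U)$, and $P'$ preserves finite limits. It preserves colimits because $\colim j_*\G_\lambda\to j_*\colim\G_\lambda$ is invertible over $U$.
\end{proof}

\begin{Th}\label{points}
For a quasi-compact and quasi-separated monoid scheme $X$, the following are equivalent:
\begin{itemize}
\item[i)] The map $x\mapsto P_x$ is a bijection from $X$ to the isomorphism classes of points of $\Qc(X)$.
\item[ii)] The monoid $\O_X(U)$ satisfies {\rm(D)} for every affine open subset $U$.
\item[iii)] The monoid $\O_X(U)$ satisfies {\rm(D)} for all $U$ in some affine open cover.
\end{itemize}
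\end{Th}

\begin{proof}
The map in i) is always injective, by \eqref{support}. So iii) implies i) by Lemma \ref{chart} and Proposition \ref{affine}. Clearly ii) implies iii).

Assume i). Let $j:U=\Spec(M)\to X$ be an affine open subset and $A$ a filtered $M$-set. The point $\F\mapsto\F(U)\otimes_MA$ is isomorphic to some $P_x$. Evaluating at $\kappa(x)$ shows that $x\in U$, say $x=\p$. Composing with $j_*$ gives $(-)\otimes_MA\simeq(-)_\p$, so $A\simeq M_\p$. By Proposition \ref{affine}, $M$ satisfies (D).
\end{proof}

A monoid is \emph{$s$-noetherian} if its ideals are finitely generated. A monoid scheme is $s$-noetherian if it has a finite open cover by spectra of such monoids \cite{points}.

\begin{Co}
If $X$ is $s$-noetherian, every point of $\Qc(X)$ is the stalk at a unique point of $X$.
\end{Co}

\begin{proof}
All open subsets of $X$ are quasi-compact. In an $s$-noetherian monoid, the ideal generated by a sequence $(m_i)$ is generated by finitely many terms. So $m_i$ divides $m_l$ for some $i<l$, and (D) holds.
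\end{proof}

\begin{Exm}
The monoid $(\mathbb N,\max)$ is $s$-noetherian, but it is not finitely generated modulo units. The additive monoid $\{0\}\cup[1,\infty)\subseteq\mathbb R$ is not even $s$-noetherian. It still satisfies (D): either some $m_i$ is $0$, or $m_2+\dots+m_l\geq m_1+1$ for large $l$.
\end{Exm}

\begin{Exm}
Theorem \ref{points} needs quasi-compactness. Let $M_n=(\{0,\dots,n\},\min)$ and $U_n=\Spec(M_n)$. Inverting the idempotent $e=n-1$ in $M_n$ gives $M_{n-1}$, so we can form $X=\bigcup_nU_n$. It is quasi-separated and satisfies iii). The natural injections $\F(U_{n-1})\simeq e\F(U_n)\subseteq\F(U_n)$ define a point $P(\F)=\colim_n\F(U_n)$. We have $P(\kappa(y))\neq *$ for all $y$. Since $X$ has no largest element, \eqref{support} shows that $P$ is hidden.
\end{Exm}

\section{Monoid schemes which are not quasi-separated}\label{nonqs}

We now construct the counterexamples. The starting point is a non-trivial tensor product functor which can be computed from either of two essentially disjoint open subsets. Comparing the two computations gives natural operators of a kind excluded by Lemma \ref{end}. We use them to change the multiplication of the structure sheaf.

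The monoids in this section have a zero. An $M$-set $F$ is \emph{pointed} if $0\cdot F$ is a single element, again written $0$. Tensor products, finite limits and localisations of pointed $M$-sets are pointed. The quotient $F/G$ by a pointed $M$-subset $G$ collapses $G$ to $0$.

\subsection{Inverse monomials}

Let $M$ be the monoid with zero generated by variables $t_a,s_b$, $a,b\geq1$, subject to the relations
$$t_a^{\,b}\,s_b^{\,a}=0\qquad(a,b\geq1).$$
Its non-zero elements are the monomials divisible by none of the $t_a^bs_b^a$. Consider the open subsets
$$T=\bigcup_aD(t_a),\qquad S=\bigcup_bD(s_b)$$
of $\Spec(M)$. They meet only in the empty prime ideal, where all pointed $M$-sets have stalk $0$.

Let $J$ consist of $0$ and of symbols $d^{-1}$, one for each non-zero monomial $d\in M$. As in Macaulay's inverse systems, a monomial $m$ sends $d^{-1}$ to $(d/m)^{-1}$ if $m$ divides $d$, and to $0$ otherwise. This makes $J$ a pointed $M$-set, in which each element is killed by a power of any given variable.

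If all the $s_b$ have exponent less than $n$ in a monomial $d\neq0$, then $d$ stays non-zero on multiplication by any monomial in $t_n,t_{n+1},\ldots$. So each element of $J$ is divisible by $t_n$ for all large $n$. It is also killed by $t_n$ for all large $n$. Consequently,
\begin{equation}\label{JJ}
J\otimes_MJ=0.
\end{equation}

\begin{Le}\label{key}
To pointed $M$-sets $F,F'$ and a morphism $\gamma:\tilde F|_T\to\tilde F'|_T$ in $\Qc(T)$, one can assign an $M$-map
$$\gamma^T:J\otimes_MF\to J\otimes_MF'.$$
The assignment respects composition, and $\gamma^T=1\otimes g$ if $\gamma$ is induced by an $M$-map $g:F\to F'$. The same holds with $S$ in place of $T$.
\end{Le}

\begin{proof}
Let $J_n\subseteq J$ consist of $0$ and those $d^{-1}$ for which all the $s_b$ have exponent less than $n$ in $d$. These $M$-subsets form an increasing sequence with union $J$.

Write $v=t_n$ and $w=t_{n+1}$. Let $H$ consist of $0$ and the symbols $d^{-1}v^pw^q$, where $p,q\geq0$, $d^{-1}\in J_n$, and $d$ involves neither $v$ nor $w$. Let $v$ and $w$ act by raising $p$ and $q$, and let the other variables act on $d^{-1}$. This is an action of $M$: the relations involving $v$ or $w$ hold because every $s_b^n$ kills $H$. The exponents of $v$ and $w$ are unrestricted in $J_n$. Hence
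$$J_n\simeq H_{vw}/(H_v\cup H_w),\qquad (dv^pw^q)^{-1}\mapsto d^{-1}v^{-p-1}w^{-q-1}.$$
This is the usual \v Cech presentation of top local cohomology. It shows that $J_n\otimes F$ is the quotient of $H\otimes F_{vw}$ by the images of $H\otimes F_v$ and $H\otimes F_w$. Thus $J_n\otimes(-)$ inverts every map which becomes bijective after localising at $t_n$ and after localising at $t_{n+1}$.

Let $F^{(l)}$ be the pointed $M$-set of sections of $\tilde F$ over $D(t_1)\cup\dots\cup D(t_l)$. By Lemma \ref{push}, $F\to F^{(l)}$ is such a map for $l>n$. So $\gamma$ induces
$$J_n\otimes F\simeq J_n\otimes F^{(l)}\longrightarrow J_n\otimes F'^{(l)}\simeq J_n\otimes F'.$$
Since $\gamma$ commutes with restriction, this map does not depend on $l>n$. Taking $l>n+1$ shows that it is compatible with $J_n\subseteq J_{n+1}$. Let $\gamma^T$ be the colimit. Both required properties hold for each $n$, and hence for $\gamma^T$. The statement for $S$ follows because $M$ and $J$ are symmetric in $t$ and $s$.
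\end{proof}

\subsection{Three natural automorphisms}

Take three copies $M_1,M_2,M_3$ of $M$. Let $R$ be the monoid with zero given by all three sets of variables and relations. Let $\m_i\subseteq R$ be the ideal generated by the variables of $M_i$. Let $T_i,S_i\subseteq\Spec(R)$ be the preimages of $T,S\subseteq\Spec(M_i)$. The union $W$ of these six open sets is the complement of the closed point.

From now on, $\{i,j,l\}=\{1,2,3\}$, and unmarked tensor products are over $R$. We freely permute tensor factors. Put
$$N_i=J\otimes_{M_i}(R/\m_j\m_l),\qquad N_{ij}=N_{ji}=N_i\otimes N_j.$$
The non-zero elements of $N_i$ are the $c\otimes d$, where $0\neq c\in J$ and $d$ is a non-zero monomial of $M_j$ or of $M_l$. We write $\delta_i=1^{-1}\otimes1\in N_i$.

We have $\m_iN_i=N_i$ and $\m_i\m_lN_j=0$, so $\m_l$ kills $N_{ij}$. It follows that $N_{ij}$ is the smash product $J\wedge J$, with $M_i$ and $M_j$ acting on the two factors and $\m_l$ acting as zero. In particular, $\delta_i\otimes\delta_j\neq0$, and the localisation of $N_{ij}$ at any variable is $0$. From \eqref{JJ} and $\m_3N_3=N_3$ we get
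\begin{equation}\label{vanish}
N_i\otimes N_i=0,\qquad N_1\otimes N_2\otimes N_3=0.
\end{equation}

A \emph{triple} $(F,F',\gamma)$ consists of two pointed $R$-sets and an isomorphism $\gamma:\tilde F|_W\to\tilde F'|_W$ in $\Qc(W)$. A morphism of triples is a pair of $R$-maps commuting with the isomorphisms. Regard $F$ and $F'$ as $M_i$-sets. Then $\gamma$ gives isomorphisms over $T$ and over $S$ in $\Spec(M_i)$, and Lemma \ref{key} yields two bijections $J\otimes_{M_i}F\to J\otimes_{M_i}F'$. By functoriality, they commute with multiplication by elements of $R$. Dividing by $\m_j\m_l$, we obtain $R$-isomorphisms
$$\gamma_i^T,\ \gamma_i^S:N_i\otimes F\to N_i\otimes F'.$$
Lemma \ref{key} also gives the following rule. Let $(G,G',\beta)$ be another triple, and let $g:G\to F$ and $g':G'\to F'$ be $R$-maps. Then
\begin{equation}\label{rule}
\gamma g=g'\beta\ \text{ over }T_i\quad\Longrightarrow\quad\gamma_i^T(1\otimes g)=(1\otimes g')\beta_i^T,
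\end{equation}
and similarly for $S$. We define
$$\sigma_i=(\gamma_i^T)^{-1}\gamma_i^S:N_i\otimes F\to N_i\otimes F.$$

\begin{Le}\label{sigma}
The automorphism $\sigma_i$ is natural in the triple, and it has the following properties:
\begin{itemize}
\item[i)] For a pointed $R$-set $N$, the automorphism $\sigma_i$ attached to the triple $(N\otimes F,N\otimes F',1\otimes\gamma)$ is $\id_N\otimes\sigma_i$.
\item[ii)] It becomes the identity after localising at any variable.
\item[iii)] The automorphisms of $N_i\otimes N_j\otimes F$ induced by $\sigma_i$ and $\sigma_j$ commute.
\end{itemize}
\end{Le}

\begin{proof}
Naturality follows from \eqref{rule}.

i) Apply naturality to the morphisms of triples $a\mapsto n\otimes a$, for $n\in N$.

ii) Let $v$ be a variable. Over $D(v)$, $\gamma$ is an $R$-isomorphism $\gamma_v:F_v\to F'_v$. Localisation is a morphism of triples $(F,F',\gamma)\to(F_v,F'_v,\tilde\gamma_v|_W)$. For the second triple, both maps provided by Lemma \ref{key} are $1\otimes\gamma_v$, so $\sigma_i$ is the identity of $N_i\otimes F_v=(N_i\otimes F)_v$. Now use naturality.

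iii) By ii), $(\sigma_j,\id)$ is an automorphism of the triple $(N_j\otimes F,N_j\otimes F',1\otimes\gamma)$. Apply the naturality of $\sigma_i$ to it, and use i).
\end{proof}

\subsection{Two monoid schemes with the same topos}

For $\e\in\mathbb Z/2$, let $N_i^\e=\{n^\e\mid n\in N_i\}$ be a copy of $N_i$. We define two monoids $A$ and $B$ on the pointed $R$-set
$$R\vee I,\qquad\text{where}\quad I=\bigvee_{i,\e}N_i^\e\ \vee\ N_{12}\vee N_{13}\vee N_{23}.$$
In both, multiplication by elements of $R$ is the given action. For $n\in N_i$ and $m\in N_j$ with $i\neq j$, we set
$$n^\e m^{\e}=n\otimes m\quad\text{in }A,\qquad\qquad n^\e m^{\e+1}=n\otimes m\quad\text{in }B.$$
All other products of two elements of $I$ are zero. Both multiplications are commutative and $R$-bilinear. They are associative because all products of three elements of $I$ vanish.

\begin{Le}\label{noniso}
The monoids $A$ and $B$ are not isomorphic.
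\end{Le}

\begin{proof}
Every element of $I$ is a variable times an element of $I$, whereas a non-zero monomial of $R$ has finite degree. So in both monoids, $I$ is the intersection of the powers of the maximal ideal. In $B$, it is the union of the two ideals
$$N_1^\e\vee N_2^\e\vee N_3^\e\vee N_{12}\vee N_{13}\vee N_{23},\qquad\e=0,1,$$
each of square zero. In $A$, the elements $\delta_1^0,\delta_2^0,\delta_3^0$ have pairwise non-zero products. So there $I$ is not a union of two ideals of square zero.
\end{proof}

As $I$ is nilpotent, both $\Spec(A)$ and $\Spec(B)$ have the underlying space $\Spec(R)$. The $N_{ij}$ vanish over $W$, so the two structure sheaves have the same restriction to $W$. Call the resulting monoid scheme $W^+$.

Let $\tau$ be the automorphism of the structure sheaf of $W^+$ which fixes $\tilde R$ and satisfies
$$\tau(n^\e)=n^\e\ \text{ over }T_1\cup T_2\cup T_3,\qquad \tau(n^\e)=n^{\e+1}\ \text{ over }S_1\cup S_2\cup S_3.$$
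This is well defined because each $\tilde N_i$ vanishes on each $T_p\cap S_q$. Indeed, let $v$ be a $t$-variable of $M_p$ and $w$ an $s$-variable of $M_q$. If $p=q$, then $vw$ is nilpotent. If $i\in\{p,q\}$, every element of $N_i$ is killed by a power of $vw$. In the remaining case, $vw\in\m_j\m_l$ kills $N_i$.

Gluing along $W^+$ by means of $\tau$, we obtain the monoid schemes
$$X=\Spec(A)\cup_\tau\Spec(A),\qquad Y=\Spec(B)\cup_\tau\Spec(A).$$

\begin{Th}\label{counter}
The topoi $\Qc(X)$ and $\Qc(Y)$ are equivalent, but $X$ and $Y$ are not isomorphic.
\end{Th}

\begin{proof}
The closed points of $X$ and $Y$ are those of the two charts. Both closed points of $X$ have the stalk $A$, while one closed point of $Y$ has the stalk $B$. So $X\not\simeq Y$ by Lemma \ref{noniso}.

The empty prime ideal is an open point $\eta$, with trivial monoid, contained in every non-empty open set. Any quasi-coherent sheaf $\F$ is therefore the coproduct of its fibres over the elements of $\F_\eta$, and morphisms send fibres to fibres. The fibres are given on both charts by pointed sets. Hence each of the two topoi is the category of families of such sheaves, and it suffices to compare these.

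On $X$, such a sheaf is a triple $(F,F',\gamma)$ together with extensions of the $R$-actions on $F$ and $F'$ to $A$, such that $\gamma(ca)=\tau(c)\gamma(a)$ over $W$. On $Y$ the description is the same, except that $B$ acts on $F$.

An extension of the $R$-action on $F$ to $A$ consists of $R$-maps $\lambda_i^\e:N_i\otimes F\to F$ and $\lambda_{ij}=\lambda_{ji}:N_{ij}\otimes F\to F$ such that, for $i\neq j$,
\begin{equation}\label{action}
\lambda_i^\e\,(1\otimes\lambda_j^{\e'})=\begin{cases}\lambda_{ij},&\e=\e',\\0,&\e\neq\e'.\end{cases}
\end{equation}
The other associativity conditions are automatic by \eqref{vanish}. For an action of $B$, the two cases in \eqref{action} are exchanged. Denote the corresponding maps for $F'$ by $\mu_i^\e$. The compatibility with $\tau$ gives
$$\gamma\lambda_j^\e=\mu_j^\e(1\otimes\gamma)\ \text{ over }T_i,\qquad \gamma\lambda_j^\e=\mu_j^{\e+1}(1\otimes\gamma)\ \text{ over }S_i.$$
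By \eqref{rule}, we get
$$\gamma_i^S(1\otimes\lambda_j^\e)=(1\otimes\mu_j^{\e+1})(1\otimes\gamma)_i^S,\qquad
\gamma_i^T(1\otimes\lambda_j^{\e+1})=(1\otimes\mu_j^{\e+1})(1\otimes\gamma)_i^T.$$
Eliminating $\mu_j^{\e+1}$ and using part i) of Lemma \ref{sigma}, we obtain the identity
\begin{equation}\label{swap}
\sigma_i\,(1\otimes\lambda_j^\e)=(1\otimes\lambda_j^{\e+1})\,\sigma_i
\end{equation}
of maps $N_i\otimes N_j\otimes F\to N_i\otimes F$. It holds for sheaves on $X$ and on $Y$ alike.

Now take a sheaf on $X$. Keep the triple and the action on $F'$, and put
$$\bar\lambda_i^\e=\lambda_i^\e\sigma_i,\qquad\bar\lambda_{ij}=\lambda_{ij}\sigma_i\sigma_j.$$
By part iii) of Lemma \ref{sigma}, $\bar\lambda_{ij}=\bar\lambda_{ji}$. By \eqref{swap},
$$\bar\lambda_i^\e(1\otimes\bar\lambda_j^{\e'})=\lambda_i^\e\,\sigma_i\,(1\otimes\lambda_j^{\e'})\,\sigma_j=\lambda_i^\e(1\otimes\lambda_j^{\e'+1})\,\sigma_i\sigma_j.$$
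This is $\bar\lambda_{ij}$ for $\e\neq\e'$ and $0$ for $\e=\e'$. So $\bar\lambda$ is an action of $B$ on $F$. By part ii) of Lemma \ref{sigma}, it agrees with the old action over $W$. Hence $\gamma$ is still compatible with $\tau$, and we have a sheaf on $Y$.

This construction is a functor, because the $\sigma_i$ are natural. Identity \eqref{swap} also holds for $\sigma_i^{-1}$, so the same formulas with $\sigma_i^{-1}$ define a functor in the other direction. The $\sigma_i$ depend only on the triple, which neither functor changes. Hence the two functors are mutually inverse.
\end{proof}

\subsection{Classical schemes}

Let $k$ be a field and $Z$ a monoid scheme. The spectra of the monoid algebras $k[\O_Z(U)]$, for $U$ affine, glue to a $k$-scheme $Z_k$ \cite{deitmar}. A $k$-module object in $\Qc(Z)$ is a compatible family of $k[\O_Z(U)]$-modules $\F(U)$ with $\F(D(f))=\F(U)_f$. This is the same as a quasi-coherent module on $Z_k$. Hence the topos $\Qc(Z)$ determines the $k$-linear category $\mathsf{Qcoh}(Z_k)$.

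\begin{Th}\label{classical}
Let $k$ be a field which has characteristic two, or in which $-1$ is not a square. The schemes $X_k$ and $Y_k$, each a union of two affine open subschemes, are not isomorphic. Nevertheless, $\mathsf{Qcoh}(X_k)$ and $\mathsf{Qcoh}(Y_k)$ are equivalent as $k$-linear categories.
\end{Th}

\begin{proof}
The equivalence follows from Theorem \ref{counter} and the remark above. We show in three steps that the schemes are not isomorphic.

\emph{Step 1: reduction to local rings.} Every element of $A$ or $B$ other than $1$ is a multiple of a variable. So in each chart the complement of $W^+_k$ is a single point, which we call an origin. The $t_1$-axes of $M_1$ in the two charts form a closed subscheme, which is a line with doubled origin. Hence no affine open subset contains both origins, while any other pair of points lies in one chart. An isomorphism $X_k\simeq Y_k$ would thus preserve the origins. It would give a ring isomorphism between the local rings $\Lambda_A$ and $\Lambda_B$ of $k[A]$ and $k[B]$ at the origin.

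For a pointed set $N$, let $kN$ be the vector space with basis $N\setminus\{0\}$. Let $(\Lambda,\m)$ be the localisation of the ring $kR$ at the ideal of the variables, and put $V_i=kN_i\otimes_{kR}\Lambda$. The zero of the monoid is an idempotent vanishing at the origin, so it is zero in the local ring. The modules $kN_{ij}$ are unchanged by localisation. Thus both local rings have the form
$$\Lambda\oplus\mathfrak I,\qquad \mathfrak I=V\oplus\bigoplus_{i<j}kN_{ij},\qquad V=\bigoplus_iV_i\otimes_kk^2.$$
The ring $\Lambda$ is $\m$-adically separated, as $kR$ is graded by degree, and $\m\mathfrak I=\mathfrak I$. So $\mathfrak I$ is the intersection of the powers of the maximal ideal. In $\Lambda_B$ it is a sum of two ideals of square zero, as in Lemma \ref{noniso}. It remains to show that this fails in $\Lambda_A$. There the product of $z\otimes e\in V_i\otimes k^2$ and $z'\otimes e'\in V_j\otimes k^2$ is $\langle e,e'\rangle\,z\otimes z'\in kN_{ij}$, where $\langle\, ,\rangle$ is the standard bilinear form.

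\emph{Step 2: the modules $V_i$.} Write the elements of $kN_i$ as $\sum_dc_d\otimes d$, where $c_d\in kJ$ and $d$ runs through the non-zero monomials of $M_j$ and $M_l$. Grade $kN_i$ by the degree of $d$. An element of $kR$ with non-zero constant term acts on the lowest component through an element of $kM_i$ with non-zero constant term. The latter is bijective on $kJ$, being a non-zero scalar plus a locally nilpotent operator. So denominators preserve the lowest degree. It follows that $kN_i\subseteq V_i$, and we obtain the first of the following facts.
\begin{itemize}
\item[(a)] We have $\bigcap_n\m_j^nV_i=0$. Since $\m_jV_j=V_j$, this gives $\Hom_\Lambda(V_j,V_i)=0$ for $j\neq i$.
\item[(b)] The submodule of $V_i$ killed by $\m_i$ is $\Lambda\delta_i$. Indeed, the elements of $kJ$ killed by all variables are the multiples of $1^{-1}$.
\item[(c)] No non-zero element of $V$ has zero product with all of $V$. It is enough to consider $z=\sum c_d\otimes d\in kN_i$ with some $c_d\neq0$, say for $d\in M_j$. Its tensor product with $d^{-1}\otimes1\in N_j$ is $\sum_{d'\mid d}c_{d'}\otimes(d/d')^{-1}$, which is non-zero in $kN_{ij}=kJ\otimes_kkJ$.
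\end{itemize}

\emph{Step 3: the contradiction.} Suppose that $\mathfrak I=\mathfrak a+\mathfrak b$ in $\Lambda_A$, for ideals with $\mathfrak a^2=\mathfrak b^2=0$. The projections of $\mathfrak a$ and $\mathfrak b$ to $V$ have square zero and span $V$. By (c), their intersection is zero. Let $\pi:V\to V$ be the projection onto the first along the second. It is $\Lambda$-linear, and
\begin{equation}\label{proj}
\pi(z)z'+z\,\pi(z')=zz'\qquad(z,z'\in V).
\end{equation}
By (a) and (b), $\pi$ preserves each $\Lambda\delta_i\otimes k^2$. So it induces an idempotent $2\times2$ matrix $p_i$ on $(\Lambda\delta_i/\m\delta_i)\otimes k^2=k^2$. The element $\delta_i\otimes\delta_j$ is non-zero and is killed by $\m$. Taking $z=\delta_i\otimes e$ and $z'=\delta_j\otimes e'$ in \eqref{proj}, we therefore get $\langle p_ie,e'\rangle+\langle e,p_je'\rangle=\langle e,e'\rangle$. That is,
$$p_i^{\mathsf t}+p_j=1\qquad\text{for all }i\neq j.$$
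As there are three indices, the $p_i$ are all equal to one idempotent $p$, and $p+p^{\mathsf t}=1$. In characteristic two, the diagonal entries give $0=1$. Otherwise, $2p-1$ is a skew-symmetric matrix $\left(\begin{smallmatrix}0&c\\-c&0\end{smallmatrix}\right)$ whose square is the identity. Then $c^2=-1$, contrary to the assumption on $k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{br} M. Brandenburg, \emph{Rosenberg's reconstruction theorem (after Gabber)}, arXiv:1310.5978.

\bibitem{bc} M. Brandenburg and A. Chirvasitu, \emph{Tensor functors between categories of quasi-coherent sheaves}, arXiv:1202.5147.

\bibitem{cls} C. Chu, O. Lorscheid and R. Santhanam, \emph{Sheaves and $K$-theory for $\mathbb F_1$-schemes}, Adv. Math. 229 (2012), 2239--2286.

\bibitem{cc} A. Connes and C. Consani, \emph{Geometry of the arithmetic site}, Adv. Math. 291 (2016), 274--329.

\bibitem{chww} G. Corti\~nas, C. Haesemeyer, M. E. Walker and C. Weibel, \emph{Toric varieties, monoid schemes and cdh descent}, J. Reine Angew. Math. 698 (2015), 1--54.

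\bibitem{deitmar} A. Deitmar, \emph{Schemes over $\mathbb F_1$}, in: Number Fields and Function Fields: Two Parallel Worlds, Progr. Math. 239, Birkh\"auser, 2005, 87--100.

\bibitem{gabriel} P. Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France 90 (1962), 323--448.

\bibitem{hem} J. Hemelaer, \emph{Localization of monoids and topos theory}, arXiv:2303.06781.

\bibitem{mm} S. Mac Lane and I. Moerdijk, \emph{Sheaves in Geometry and Logic}, Springer, 1992.

\bibitem{points} I. Pirashvili, \emph{Topos points of quasi-coherent sheaves over monoid schemes}, arXiv:1611.02211.

\bibitem{rec} I. Pirashvili, \emph{Reconstruction theorem for monoid schemes}, arXiv:2002.04336.

\bibitem{rosenberg} A. L. Rosenberg, \emph{The spectrum of abelian categories and reconstruction of schemes}, in: Rings, Hopf Algebras, and Brauer Groups, Lecture Notes in Pure and Appl. Math. 197, Dekker, 1998, 257--274.

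\bibitem{stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
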